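\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\samp}{\texttt{sample}}
\newcommand{\heav}{\texttt{heavy}}
\newcommand{\triest}{\texttt{estimate}}
\newcommand{\search}{\texttt{search}}
\newcommand{\proc}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}#1\smallskip
\begin{compactenum}#2\end{compactenum}\end{minipage}}\par\medskip}

\title{Tight bounds for approximating the triangle count\\ in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Levi, Ron, and Seshadhri showed that the number $t$ of triangles in a graph with $n$ vertices and $m$ edges can be $(1+\eps)$-approximated in time $\mathrm{poly}(\eps^{-1}\log n)(n/t^{1/3}+m^{3/2}/t)$, using degree, neighbor, and edge queries. We give an algorithm with expected running time
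\[
O\Big(\frac{n}{(\eps^2t)^{1/3}}+\frac{m^{3/2}}{\eps^2t}+\frac{n^{2/3}}{\eps^{16/9}t^{2/9}}\Big).
\]
Once capped by the cost of reading the graph, this is the optimal number of queries up to a constant factor, for all $t\le\eps m^{3/2}$ and all small $\eps\ge n^{-1/50}$. In particular, the third term is necessary. For larger $t$ the answer has a different form, which we determine up to a constant factor and an additive $O(\eps^{-6})$.
\end{abstract}

\section{Introduction}

Triangle counting is a basic task in the analysis of large networks, and a central example in the study of sublinear graph algorithms. Eden, Levi, and Ron~\cite{ELR15} gave a $(1+\eps)$-approximation in time $\mathrm{poly}(\eps^{-1}\log n)(n/t^{1/3}+m^{3/2}/t)$, and Seshadhri~\cite{Se15} gave a simpler algorithm with the same bound. The two papers were merged in~\cite{ELRS17}. The exponents of $n$, $m$, and $t$ are known to be optimal in the sublinear range. What has remained unknown is the factor in front, and with it the price of accuracy. This paper is about that factor.

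We first fix the model. The input is a simple undirected graph $G=(V,E)$ on $V=[n]$, with $m$ edges and $t\ge1$ triangles. The algorithm knows $n$, and has three kinds of queries.

\medskip
\begin{asparaitem}
\item A degree query returns the degree $d_v$ of a given vertex $v$.
\item A neighbor query returns the $i$th entry in the adjacency list of $v$.
\item An edge query reports whether two given vertices are adjacent.
\end{asparaitem}
\medskip

Our bounds are expressed through the quantities
\[
A=\frac{n}{(\eps^2t)^{1/3}},\qquad B=\frac{m^{3/2}}{\eps^2t},\qquad
C=\Big(\frac{A}{\eps^2}\Big)^{2/3}=\frac{n^{2/3}}{\eps^{16/9}t^{2/9}}.
\]

\begin{theorem}\label{thm:main}
There is an algorithm that, given $\eps\in(0,1)$ and query access to $G$, returns a number in $[(1-\eps)t,(1+\eps)t]$ with probability at least $2/3$, in expected time $O(A+B+C)$. If it is also given an upper bound $\bar\alpha$ on the arboricity of $G$, then $B$ can be replaced by $m\bar\alpha/(\eps^2t)$.
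\end{theorem}

Since $C\le A+\eps^{-4}$, it is natural to guess that $C$ is an artifact and that the truth is $A+B$. This guess is false. In the next two theorems, \emph{query complexity} means the expected number of queries needed for the guarantee above on graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges, and $\Theta(t)$ triangles. Here $m\le n^2$ and $1\le t\le m^{3/2}$ are integers known to the algorithm, and $\eps$ is at most a small absolute constant.

\begin{theorem}\label{thm:tight}
If $t\le\eps m^{3/2}$ and $\eps\ge n^{-1/50}$, the query complexity is
\[
\Theta\big(\min(n,A+C)+\min(m,B)\big).
\]
\end{theorem}

For example, if $t=\eps m^{3/2}$ and $A=\eps^{-3}$, then $A+B=2\eps^{-3}$, yet $\Omega(\eps^{-10/3})$ queries are needed. Taking $A$ to be a small multiple of $\eps^{-4}$ shows that no bound of the form $O(A+B)+o(\eps^{-4})$ holds.

Theorem~\ref{thm:tight} leaves out the graphs whose triangle count is within a factor of about $1/\eps$ of the maximum possible. For these, $A$ is replaced by a smaller quantity.

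\begin{theorem}\label{thm:dense}
Let $A'=nm^{1/4}/\sqrt{\eps t}$. If $t\ge\eps m^{3/2}$, the query complexity is $\Omega(\min(n,A'))$ and $O(\min(n,A')+\eps^{-6})$.
\end{theorem}

Our lower bounds for $A$, $A'$, and $B$ hold for arbitrarily small $\eps$. Thus, for all $n,m,t,\eps$, the query complexity is determined up to a constant factor and an additive $O(\eps^{-6})$. We do not determine the best additive term when $t>\eps m^{3/2}$ or $\eps<n^{-1/50}$.

\subsection{Previous work}

We write $\widetilde O(\cdot)$ to hide logarithmic factors. The best earlier bound we know in this model is that of~\cite{ELRS17}, whose dependence on $\eps$ is recorded by T\v{e}tek and Thorup~\cite{TT22} as
\[
\widetilde O\Big(\frac{n}{\eps^{10/3}t^{1/3}}+\frac{m^{3/2}}{\eps^3t}\Big).
\]
Theorem~\ref{thm:main} improves both terms (note that $C=O(\eps^{-16/9}n/t^{1/3})$) and removes the logarithms. Given an arboricity bound, Eden, Ron, and Seshadhri~\cite{ERS20} achieve $\min(n\bar\alpha^2/t,\ n/t^{1/3}+m\bar\alpha/t)$ times $\mathrm{poly}(\eps^{-1}\log n)$. We sharpen the second of these bounds. When $t$ is too small for sublinear time, matrix multiplication can reduce the running time~\cite{Te22}; our lower bounds concern queries.

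Other results use stronger queries. With uniform random edges, Assadi, Kapralov, and Khanna~\cite{AKK19} achieve $\widetilde O(B)$, and Eden, Rubinfeld, and Vasilyan~\cite{ERV26} adapt to an unknown arboricity. If one query returns an entire neighborhood, $\widetilde O(n/(\eps t^{1/3})+\sqrt{nm/t}/\eps^2)$ queries suffice~\cite{TT22}. For counting \emph{edges} in our model, the same paper obtains $\widetilde O(n/(\eps\sqrt m)+\eps^{-4})$.

The lower bound $\Omega(n/t^{1/3}+\min(m,m^{3/2}/t))$ is from~\cite{ELRS17}, with a simpler proof by Eden and Rosenbaum~\cite{ER18}. Assadi and Nguyen~\cite{AN22} established the optimal dependence on $\eps$ in its second term. So the lower bound for $B$ is not new, and we prove it only to have it in the form we need. To our knowledge, the query lower bounds for $A$, $A'$, and $C$ are new.

Our estimator is related to work of Klusowski and Wu~\cite{KW18} on counting motifs from a nonadaptive vertex sample. The sampling rate $(\eps^2t)^{-1/3}$ appears in their minimax bounds, along with a term depending on the maximum degree. They also use negative weights to reduce variance, as we do.

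\subsection{Main ideas}

We keep the outline of~\cite{Se15,ELRS17}. Vertices in many triangles are called heavy, and a triangle with a light vertex is counted from its light vertices. Those papers discard the triangles with three heavy vertices. The threshold for heaviness must then be high, and the vertex sample correspondingly large.

We use a much lower threshold and count the heavy triangles too. Let $\theta\approx(\eps^2t)^{1/3}$, and put each vertex in a set $S$ with probability $1/\theta$. Give a triangle with $j$ vertices in $S$ the weight $1-(1-\theta)^j$. This has mean $1$, and it vanishes on triangles that miss $S$. Moreover, the weights of distinct triangles are \emph{uncorrelated}, however the triangles overlap. So the total weight has variance at most $\theta^3t\approx\eps^2t^2$. To estimate this total, we query all pairs of heavy vertices in $S$. Raising the threshold by a factor $k$ leaves $\eps^{-4}/k^2$ such pairs, but calls for $kA$ vertex samples to handle the light vertices. Balancing the two costs gives $C$.

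The estimator is unbiased for every heavy/light labeling. So the labels need not be reliable, no union bound is required, and the logarithms disappear.

For the lower bound, we hide about $\eps^{-2}$ overlapping near-cliques of size $\theta$ among isolated vertices, with every other vertex lying in $k$ of them. Estimating their number by vertex sampling takes $kA$ queries. The alternative is to notice when two vertices share a clique, and we show that this route takes $\eps^{-4}/k^2$ queries. These are the same two costs that the algorithm balances.

\section{Preliminaries}

Let $\Gamma(v)$ be the adjacency list of $v$. For an edge $e$, let $\Gamma(e)$ be the list of its endpoint of lower degree (ties broken by ID), and let $d_e=|\Gamma(e)|$. Set $D_v=\sum_{e\ni v}d_e$. The numbers of triangles containing $v$ and $e$ are $t_v$ and $t_e$. A vertex \emph{closes} $e$ if it forms a triangle with $e$.

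Let $\alpha$ be the arboricity of $G$. We use the standard facts that $m\le n\alpha$ and that $G$ has a subgraph of minimum degree at least $\alpha$, so that $\alpha\le\sqrt{2m}$. Chiba and Nishizeki~\cite{CN85} proved that
\begin{equation}\label{eq:cn}
3t\le\sum_{e\in E}d_e\le2m\alpha,
\end{equation}
and that $t$ can be computed exactly in $O(n+m\alpha)$ time.

To \emph{sample a list at rate $\lambda$} is to make a Poisson number of independent uniform draws from it, with mean $\lambda$ times its length. The items then have independent $\mathrm{Poisson}(\lambda)$ multiplicities. If each draw of item $i$ yields an independent copy of a random variable $Y_i$, then the sum $Y$ over all draws satisfies
\begin{equation}\label{eq:poi}
\EX[Y]=\lambda\sum_i\EX[Y_i],\qquad \var(Y)=\lambda\sum_i\EX[Y_i^2].
\end{equation}
Arithmetic, dictionary operations, and generating exponential or geometric variables take constant expected time. In particular, draws can be generated one by one at constant cost.

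We use Pinsker's inequality, the chain rule for KL divergence, and the fact that the divergence between Bernoulli variables with means $p$ and $p'$ is at most $(p-p')^2/(p'(1-p'))$.

\section{Heavy and light vertices}

We begin with a procedure that outputs random triangles at a vertex. Its two levels of sampling follow~\cite{Se15}. A triangle at $v$ can be found through either of two edges, and the innermost step favors the edge with fewer triangles. This is a threshold-free form of the assignment idea in~\cite{ERS20}.

\proc{\samp$(v,\lambda,\beta)$}{
\item Sample $\Gamma(v)$ at rate $\lambda\beta$. For each draw $u$, perform the following \emph{round}.
\begin{compactenum}
\item Sample $\Gamma(vu)$ at rate $1/\beta$.
\item For each draw $w$ that closes $vu$: pick uniform entries from the disjoint union of $\Gamma(vu)$ and $\Gamma(vw)$, until some entry closes the edge whose list it came from. If that edge is $vw$, output the triangle $\{v,u,w\}$.
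\end{compactenum}}

\begin{lemma}\label{lem:sample}
Let $\mu_v=1+\min(4\alpha,6\sqrt{t_v})/\beta$.
\begin{compactenum}[(i)]
\item Each triangle at $v$ is output $\lambda$ times in expectation.
\item If triangles have fixed weights in $[0,1]$, the total weight output has variance at most $\mu_v\lambda t_v$.
\item A round has an output with probability at least $t_v/(\mu_v\beta d_v)$. Hence there is no output at all with probability at most $\exp(-\lambda t_v/\mu_v)$.
\item A round takes expected time $O(1+D_v/(\beta d_v))$. Hence the procedure takes expected time $O(1+\lambda(\beta d_v+D_v))$.
\end{compactenum}
\end{lemma}

\begin{proof}
For a triangle $\{v,u,w\}$, the ordered pair $(u,w)$ is drawn $\lambda$ times in expectation. Each time, it is accepted with probability $t_{vw}/(t_{vu}+t_{vw})$. The probabilities for $(u,w)$ and $(w,u)$ sum to $1$, which proves (i).

Let $a_u$ be the sum of the acceptance probabilities of $(u,w)$ over all $w$ closing $vu$. Then $a_u\le t_{vu}$ and $\sum_ua_u=t_v$. The graph induced on $\Gamma(v)$ has $t_v$ edges, degrees $t_{vu}$, and arboricity at most $\min(\alpha,\sqrt{2t_v})$. Summing over its edges and applying \eqref{eq:cn} to it,
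\[
\sum_ua_u^2\le\sum_ut_{vu}a_u=\sum_{uw}\frac{2t_{vu}t_{vw}}{t_{vu}+t_{vw}}
\le2\sum_{uw}\min(t_{vu},t_{vw})\le(\mu_v-1)\beta t_v.
\]
Given $u$, the number of outputs in a round is $\mathrm{Poisson}(a_u/\beta)$. By \eqref{eq:poi}, the variance in (ii) is at most $\lambda\beta\sum_u(a_u/\beta+a_u^2/\beta^2)\le\mu_v\lambda t_v$.

For (iii), assume $t_v>0$. By $1-e^{-x}\ge x/(1+x)$ and Cauchy--Schwarz,
\[
\sum_u(1-e^{-a_u/\beta})\ge\sum_u\frac{a_u}{\beta+a_u}\ge\frac{t_v^2}{\sum_ua_u(\beta+a_u)}\ge\frac{t_v}{\mu_v\beta}.
\]

For (iv), a round draws $D_v/(\beta d_v)$ vertices $w$ in expectation. It draws a given pair $(u,w)$ an expected $1/(\beta d_v)$ times. Deciding whether to accept the pair takes an expected $(d_{vu}+d_{vw})/(t_{vu}+t_{vw})\le d_{vu}/t_{vu}+d_{vw}/t_{vw}$ picks. Over all ordered pairs forming a triangle with $v$, this sums to at most $2D_v$.
\end{proof}

Now fix parameters $\theta>1$, $k\ge1$, and $\beta>0$, to be chosen in \S\ref{sec:full}. Set
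\[
\tau=\theta^3,\qquad h=k\theta^2,\qquad \mu=1+4\alpha/\beta.
\]
Note that $\mu_v\le\mu$, and that $\sum_v(\beta d_v+D_v)\le2\mu\beta m$ by \eqref{eq:cn}.

\proc{\heav$(v)$}{
\item If $d_v\le\theta$, return \textbf{light}.
\item Run \samp$(v,1/h,\beta)$ one round at a time. As soon as a round has an output, stop and return \textbf{heavy}. If no round does, return \textbf{light}.}

Each vertex has its own independent coins for this procedure, and its label is stored when first computed. This defines a random set $H$ of heavy vertices. A triangle is \emph{heavy} if it is contained in $H$, and $t_H$ is the number of heavy triangles.

\begin{lemma}\label{lem:heavy}
For every $v$, $(t_v/h)\Pr[v\notin H]\le\mu$. Also, $\EX|H|\le\min(3t/h,\,2m/\theta)$. The expected time of \heav$(v)$ is $O(1+(\beta d_v+D_v)\min(1/h,\,\mu/t_v))$.
\end{lemma}

\begin{proof}
If $d_v\le\theta$, then $t_v\le h$. Otherwise, Lemma~\ref{lem:sample}(iii) and $xe^{-x/\mu}\le\mu$ give the first statement. By Lemma~\ref{lem:sample}(i), $\Pr[v\in H]\le t_v/h$, and at most $2m/\theta$ vertices have degree above $\theta$. This gives the second. The expected number of rounds performed is at most $\beta d_v\min(1/h,\mu/t_v)$, so the third follows from Wald's identity and Lemma~\ref{lem:sample}(iv).
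\end{proof}

\subsection{Counting the heavy triangles}

Let $S$ contain each vertex independently with probability $1/\theta$. For $j=1,2,3$, define
\[
F_j=\sum_{\text{heavy }\Delta}\binom{|\Delta\cap S|}{j}.
\]
Each $F_j$ can be scaled to an unbiased estimator of $t_H$, whose variance is large when triangles overlap. The following combination cancels the overlaps.

\begin{lemma}\label{lem:ie}
For any fixed $H$, the variable $F=\theta F_1-\theta^2F_2+\theta^3F_3$ has mean $t_H$ and variance $(\theta-1)^3t_H$.
\end{lemma}

\begin{proof}
The variables $\chi_v=1-\theta\mathbf 1_{v\in S}$ are independent, with mean $0$ and second moment $\theta-1$. Expanding the products gives $t_H-F=\sum_{\text{heavy }\Delta}\prod_{v\in\Delta}\chi_v$. Each product has mean $0$ and second moment $(\theta-1)^3$. For two distinct triangles, some vertex lies in exactly one of them, so their products are uncorrelated.
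\end{proof}

\section{The full algorithm}\label{sec:full}

We first analyze the estimator for arbitrary parameters, and then explain how to choose them.

\proc{\triest$(\theta,k,\beta)$}{
\item Set $X_0=0$. Sample $V$ at rate $k/\theta$, and run \samp$(v,1/h,\beta)$ for each draw $v$. For each output $\Delta$, label its three vertices. If $v$ is light, add $1/\ell$ to $X_0$, where $\ell$ is the number of light vertices of $\Delta$.
\item Put each vertex in $S$ independently with probability $1/\theta$. Compute $R=S\cap H$, and query all pairs in $R$ to obtain the induced graph $G[R]$.
\item Run \samp$(v,1/\theta^2,\beta)$ for each $v\in R$. Let $X_1$ count the outputs that are heavy.
\item Sample $\Gamma(e)$ at rate $1/\theta$ for each edge $e$ of $G[R]$. Let $X_2$ count the draws that form a heavy triangle with their edge.
\item Compute the number $X_3$ of triangles of $G[R]$, by scanning $\Gamma(e)\cap R$ for each of its edges $e$.
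\item Return $X=\tau(X_0+X_1-X_2+X_3)$.}

\begin{theorem}\label{thm:est}
$\EX[X]=t$ and $\var(X)\le13\mu\tau t$.
\end{theorem}

\begin{proof}
Condition on $H$. A triangle that is not heavy has total weight $1$ over its light vertices, and $(k/\theta)(1/h)=1/\tau$. So $\EX[\tau X_0\mid H]=t-t_H$. Conditioned on $S$ as well, $X_1,X_2,X_3$ have means $F_1/\theta^2$, $F_2/\theta$, $F_3$. Hence $\tau(X_1-X_2+X_3)$ has conditional mean $F$, and Lemma~\ref{lem:ie} gives $\EX[X\mid H]=t$ for every $H$.

Given $H$ and $S$, the variables $X_0,X_1,X_2$ are independent and $X_3$ is fixed. By the law of total variance,
\[
\var(X)=\EX[\var(F\mid H)]+\tau^2\sum_{i=0}^2\EX[\var(X_i\mid H,S)].
\]
The first term is at most $\tau t$. By \eqref{eq:poi} and Lemmas~\ref{lem:sample} and~\ref{lem:heavy}, the summand for $i=0$ is at most
\[
\frac k\theta\sum_v\Pr[v\notin H]\Big(\frac{\mu t_v}{h}+\frac{t_v^2}{h^2}\Big)\le\frac k\theta\sum_v\frac{2\mu t_v}h=\frac{6\mu t}\tau.
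\]
The summand for $i=1$ is at most $\EX[\sum_{v\in S}\mu t_v/\theta^2]=3\mu t/\tau$. Finally, $X_2$ is conditionally Poisson, so its summand is $\EX[F_2]/\theta\le3t/\tau$.
\end{proof}

\begin{theorem}\label{thm:time}
Let $\nu=\min(3t/(k\tau),\,2m/\theta^2)$. Then \triest{} runs in expected time
\[
O(kn/\theta+\nu^2+\mu^2\beta m/\tau).
\]
\end{theorem}

\begin{proof}
Drawing the vertices takes $O(1+kn/\theta)$ time. The size of $R$ is a sum of independent indicators, with mean at most $\nu$ by Lemma~\ref{lem:heavy}. So $\EX|R|^2\le\nu+\nu^2$, which pays for building the adjacency lists of $G[R]$ and visiting its edges. The calls to \samp{} in Steps 1 and 3 cost a further $O(\sum_v(\beta d_v+D_v)/\tau)=O(\mu\beta m/\tau)$. An edge lies in $S$ with probability $\theta^{-2}$, so Steps 4 and 5 cost a further $O(\sum_ed_e/\tau)=O(m\alpha/\tau)$.

It remains to pay for labels. For the analysis only, imagine running Steps 3 and 4 on all vertices and edges of $G[S]$. This enlarges the collection of triangles found, and makes it independent of the coins of \heav. Each triangle is then found $3/\tau$ times in expectation in each of Steps 1, 3, and 4. So the label of $v$ is requested at most $1/\theta+9t_v/\tau$ times in expectation. By independence and Lemma~\ref{lem:heavy}, the total cost is at most a constant times
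\[
\sum_v\Big(\frac1\theta+\frac{t_v}\tau+(\beta d_v+D_v)\Big(\frac1{\theta h}+\frac\mu\tau\Big)\Big)=O(n/\theta+\mu^2\beta m/\tau).
\]
Here we used $\theta h\ge\tau$ and $t\le m\alpha$.
\end{proof}

To choose $\theta$, we need a rough value of $t^{1/3}$. It is enough to see how soon a single triangle turns up.

\proc{\search}{
\item For $b=n,n/2,n/4,\ldots$:
\begin{compactenum}
\item If $b\le1$, return $b$.
\item Sample $V$ at rate $1/b$, and run \samp$(v,1/b^2,b)$ for each draw $v$. If any triangle is output, return $b$.
\end{compactenum}}

\begin{lemma}\label{lem:search}
\search{} takes expected time $O(n/t^{1/3}+m\alpha/t)$. Its output satisfies $\EX[(t^{1/3}/b)^7]=O(1)$, and $\Pr[b>Kt^{1/3}]=O(K^{-3})$ for all $K\ge1$.
\end{lemma}

\begin{proof}
Stage $b$ outputs $3t/b^3$ triangles in expectation. Summing over $b>Kt^{1/3}$ gives the last statement.

Consider a stage with $1<b\le t^{1/3}$, and let $x_v=t_v/b^2$. By Lemma~\ref{lem:sample}(iii), a call at $v$ has an output with probability at least $1-\exp(-x_v/(1+6\sqrt{x_v}))=\Omega(\min(1,x_v))$. We claim that $\sum_v\min(1,x_v)\ge5t^{1/3}/6$. This is clear if at least $t^{1/3}$ vertices have $x_v\ge1$. Otherwise those vertices span at most $t/6$ triangles, and the remaining vertices contribute at least $5t/(6b^2)$. So the search passes stage $b$ with probability $\exp(-\Omega(t^{1/3}/b))$. This gives the moment bound.

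Stage $b$ takes expected time $O(n/b+m/b^2+m\alpha/b^3)$. The middle term is at most the last if $b\le\alpha$, and at most the first otherwise, since $m\le n\alpha$. Weighting each stage by the probability of reaching it gives the time bound.
\end{proof}

A variant of the same search supplies $\beta$.

\begin{lemma}\label{lem:beta}
Within the same expected time, one can compute $\beta$ with $\EX[\beta]=O(\sqrt m)$ and $\EX[\alpha/\beta]=O(1)$.
\end{lemma}

\begin{proof}
Run \search, but also stop at stage $b$ if a drawn vertex has degree at least $b$. Let $\beta$ be the result. A stage $b>1$ stops with probability at most $3t/b^3+2m/b^2$. Since $t=O(m^{3/2})$, the stages above $\sqrt m$ contribute $O(\sqrt m)$ to $\EX[\beta]$. At least $\alpha$ vertices have degree at least $\alpha$, so a stage $b\le\alpha$ is passed with probability at most $e^{-\alpha/b}$. This bounds $\EX[\alpha/\beta]$.
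\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain $b$ from Lemma~\ref{lem:search} and, independently, $\beta$ from Lemma~\ref{lem:beta}. For a small constant $c>0$, set
\[
\theta=c\,\eps^{2/3}b,\qquad k=\max\big(1,(\theta/(\eps^4n))^{1/3}\big).
\]
If $\theta\le1$, count exactly, in time $O(n+m\alpha)=O(n/\theta+m\alpha/\tau)$. Otherwise, return \triest$(\theta,k,\beta)$.

For a large constant $K$, with probability at least $0.9$ we have $b\le Kt^{1/3}$ and $\mu\le K$. In that case $\var(X)\le13c^3K^4\eps^2t^2$ by Theorem~\ref{thm:est}. For small $c$, Chebyshev's inequality gives $|X-t|\le\eps t$ with probability at least $0.9$.

Let $\xi=t^{1/3}/b$. The three terms in Theorem~\ref{thm:time} satisfy
\[
\frac{kn}\theta=O(\xi A+\xi^{2/3}C),\qquad
\nu^2=O\Big(\frac{\xi^6}{\eps^4k^2}\Big)=O(\xi^{20/3}C),\qquad
\frac{\mu^2\beta m}\tau=O\Big(\frac{\xi^3m}{\eps^2t}\Big(\beta+\frac{\alpha^2}\beta\Big)\Big).
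\]
Taking expectations with Lemmas~\ref{lem:search} and~\ref{lem:beta} gives $O(A+B+C)$. If $\bar\alpha$ is given, use $\beta=\bar\alpha$ instead, so that $\mu\le5$.
\end{proof}

A different choice of $k$ gives a bound with the familiar two terms. By Theorem~\ref{thm:tight} at $t=\eps m^{3/2}$, neither power of $\eps$ in it can be improved while keeping the other.

\begin{corollary}
The guarantee of Theorem~\ref{thm:main} can also be achieved in expected time $O(n/(\eps^{2/3}t^{1/3})+m^{3/2}/(\eps^3t))$.
\end{corollary}

\begin{proof}
Take $k=1$ above, and use $\nu^2\le(3t/\tau)^{1/2}(2m/\theta^2)^{3/2}=O(\xi^{9/2}B/\eps)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tight}]
If $B<m$, then $A<n$ and $C\le A+\eps^{-4}=O(n)$, so Theorem~\ref{thm:main} suffices. Otherwise, store all answers, and read all of $\Gamma(v)$ once $v$ has taken part in $d_v$ edge queries. The algorithm then makes $O(m)$ queries, apart from degree queries to distinct isolated vertices. Those vertices are only reached by sampling $V$, so their expected number is $O(\min(n,A+C))$.
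\end{proof}

\section{Graphs with very many triangles}

When $t\ge\eps m^{3/2}$, a sparser vertex sample is enough. We use its neighborhoods to reach the important vertices, by the Karp--Luby method~\cite{KL83} for sampling from a union. T\v{e}tek and Thorup~\cite{TT22} reach high-degree vertices in a similar way when counting edges.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dense}]
Let $\sigma=(\eps^2t^2/m)^{1/4}$ and $\tau=\eps^2t$. Then $A'=n/\sigma$, $m/\sigma^2\le\eps^{-2}$, and $B\le\eps^{-3}$. If $\sigma\le1$, read the graph with $O(n+\eps^{-2})$ queries. Otherwise, order the vertices by degree, breaking ties by ID. Let $d_v^+$ be the number of later neighbors of $v$, and let $w_v$ be the number of triangles whose first vertex is $v$. Then $w_v\le(d_v^+)^2=O(m)$.

Sample $V$ at rate $1/\sigma$. Let $S$ be the set of drawn vertices of degree at least $\sigma$, and let $U=\bigcup_{s\in S}\Gamma(s)$. Now take a new sample, in which $v$ has rate $p_v=m/\tau$ if $v\in U$, and $p_v=1/\sigma$ otherwise. For each draw $v$, run \samp$(v,1/(p_v\tau),\sqrt m)$ and count the outputs whose first vertex is $v$. Return $\tau$ times the total count.

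Given $S$, the result has mean $\sum_vw_v$, which is the triangle count. By \eqref{eq:poi} and Lemma~\ref{lem:sample}, its conditional variance is at most
\[
\sum_v\big(O(\tau t_v)+w_v^2/p_v\big)\le O(\tau t)+\sigma\sum_{v\notin U}(d_v^+)^4.
\]
If $d_v\ge\sigma$, then $\Pr[v\notin U]\le e^{-d_v^+/\sigma}$. So $(d_v^+)^3\Pr[v\notin U]=O(\sigma^3)$ for every $v$, and the variance is $O(\tau t+\sigma^4m)=O(\eps^2t^2)$. Multiplying $\sigma$ and $\tau$ by small constants makes the error probability at most $0.1$.

By Markov's inequality, with probability $0.9$ we have $|S|=O(m/\sigma^2)$ and $\sum_{s\in S}d_s=O(m/\sigma)$. We abort otherwise. To sample $U$, sample each list $\Gamma(s)$, $s\in S$, at rate $m/\tau$, and keep a draw only if $s$ is its first neighbor in $S$. The expected cost is
\[
O\Big(\frac m{\sigma^2}\cdot\frac m\sigma\cdot\frac m\tau\Big)=O\big((m/\sigma^2)^{3/2}B\big)=O(\eps^{-6}).
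\]
To handle $V\setminus U$, sample all of $V$ at rate $1/\sigma$, and test a draw for membership in $U$ only if its call outputs a triangle. This costs $O(A'+|S|t/\tau)=O(A'+\eps^{-4})$. The calls to \samp{} add $O(B)$.
\end{proof}

\section{Lower bounds}

Each lower bound uses two distributions on graphs, with triangle counts that are $\Theta(t)$ and differ by $\Omega(\eps t)$. We show that for any deterministic algorithm making $Q$ queries, the two transcripts have total variation distance at most $1/5$. This implies an $\Omega(Q)$ lower bound: rescale $\eps$ by a constant, truncate a randomized algorithm using Markov's inequality, and fix its coins. It suffices to use $O(n)$ vertices and $O(m)$ edges, since we can add isolated vertices and a disjoint complete bipartite graph.

\subsection{The first two terms}

We reduce from the standard problem of estimating the weight of a bit string.

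\begin{lemma}\label{lem:bits}
Let $1\le g\le w\le M/4$ be integers. Distinguishing a uniform $M$-bit string of weight $w$ from one of weight $w+g$ requires $\Omega(M\min(1,w/g^2))$ queries.
\end{lemma}

\begin{proof}
Consider at most $\delta M\min(1,w/g^2)$ distinct queries, for a small constant $\delta$. Stop once $w/2$ ones have been seen, which has probability at most $4\delta$ in either case. Until then, the two probabilities of seeing a one are $\Theta(w/M)$, are at most $2/3$, and differ by $O(g/M)$. Each query contributes $O(g^2/(wM))$ to the KL divergence. So the total variation distance is $O(\sqrt\delta)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\sigma=\lceil\max(3,(\eps^2t)^{1/3},(\eps^2t^2/m)^{1/4})\rceil$. The query complexity is $\Omega(n/\sigma+\min(m,B))$.
\end{lemma}

\begin{proof}
For the second term we use a gadget in the style of~\cite{ELRS17,ER18,AN22}. Let $s=\lceil4\sqrt m\rceil$, and take vertices $u_i,u_i',v_i,v_i'$ for $i\in[s]$. There is one bit for each $(i,j)\in[s]^2$. If it is one, insert the edges $u_iv_j$ and $u_i'v_j'$. If it is zero, insert $u_iv_j'$ and $u_i'v_j$. Add $z=\min(s,t)$ vertices, each adjacent to all the $u_i$ and $v_j$. Degrees do not depend on the bits. With adjacency lists ordered by index, any query can be answered by reading one bit. The triangle count is $z$ times the weight of the string. Lemma~\ref{lem:bits}, with $M=s^2$, $w=\lceil t/z\rceil$, and $g=\lceil\eps w\rceil$, gives $\Omega(m\min(1,1/(\eps^2w)))=\Omega(\min(m,B))$.

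For the first term, take $M=\lceil n/\sigma\rceil$ blocks of $\sigma$ vertices. A block is a clique if its bit is one, and has no edges otherwise. Add a fixed clique with $\Theta(t)$ triangles. Let $g=\lceil\eps t/\sigma^3\rceil$ and $w=g^2$. Since $\sigma^3=O(t)$, the definition of $\sigma$ gives $w\sigma^3=O(t)$ and $w\sigma^2=O(m)$. The triangle counts for weights $w$ and $w+g$ differ by $\Omega(\eps t)$. If $w\le M/4$, Lemma~\ref{lem:bits} gives $\Omega(M)$. If not, then $M=O(w)=O(\min(m,\eps^{-2}))$, and the previous bound applies because $B\ge\eps^{-2}$.
\end{proof}

We have $n/\sigma=\Theta(\min(n,A))$ for $t\le\eps m^{3/2}$, and $n/\sigma=\Theta(\min(n,A'))$ for $t\ge\eps m^{3/2}$. This completes the proof of Theorem~\ref{thm:dense}.

\subsection{The third term}

We need to know that an equality test between hidden symbols says little about the size of their alphabet. A \emph{system} is a finite set of variables with constraints of the forms $x\ne y$ (for distinct variables) and $x\ne j$ (for $j\in[q]$), such that each variable is in at most $q/10$ constraints. For $z\ge q$, let $P_z$ be the uniform distribution on its solutions with values in $[z]$. The next proof uses the recursion for list colorings of Gamarnik and Katz~\cite{GK12}.

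\begin{lemma}\label{lem:color}
Let $30\le q\le q'\le(1+\eta)q$, where $\eta\le1$. Fix a system, and let $\mathcal E$ be an event $x=j$ (with $j\in[q]$) or $x=y$ (with $x,y$ distinct variables) whose negation is not a constraint. Then $P_q[\mathcal E]$ and $P_{q'}[\mathcal E]$ are $\Theta(1/q)$, are at most $1/(0.9q)$, and differ by $O(\eta/q)$.
\end{lemma}

\begin{proof}
Given all other variables, $x$ is uniform over at least $0.9q$ values. This proves the upper bound. We now show, by induction on the number of variables, that $P_q[x=j]$ and $P_{q'}[x=j]$ agree within a factor $e^{4\eta}$.

Let $y_1,\ldots,y_d$ be the variables constrained to differ from $x$, and delete $x$ from the system. Let $\phi_z(j)$ be the probability in the smaller system that no $y_i$ equals $j$, except that $\phi_z(j)=0$ if $x\ne j$ was a constraint. Then
\[
P_z[x=j]=\phi_z(j)\Big/\sum_{l\le z}\phi_z(l).
\]
For an allowed $j$, a union bound gives $\phi_z(j)\ge8/9$, so $P_z[x=j]\ge8/(9z)$.

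For an allowed $j\le q$, write $\phi_z(j)=\prod_i(1-p_{z,i})$. Here $p_{z,i}$ is the probability that $y_i=j$ after adding the constraints $y_1\ne j,\ldots,y_{i-1}\ne j$. This is still a system, since each of these variables lost its constraint with $x$. By induction, $p_{q,i}$ and $p_{q',i}$ are both zero or agree within $e^{4\eta}$. Both are at most $1/(0.9q)$, so $|\ln(1-p_{q,i})-\ln(1-p_{q',i})|\le(2/q)4\eta$. As $d\le q/10$, the values $\phi_q(j)$ and $\phi_{q'}(j)$ agree within $e^\eta$. Finally, $\sum_{l\le q}\phi_{q'}(l)\ge0.8q$, while the terms with $l>q$ sum to at most $\eta q$. Including them changes the denominator by a factor of at most $e^{2\eta}$. This completes the induction.

For the other kind of event, write $P_z[x=y]=\sum_jP_z[y=j]P_z[x=j\mid y=j]$. Conditioning on $y=j$ with $j\le q$ yields a system. So the terms with $j\le q$ agree within $e^{8\eta}$, and at least $0.8q$ of them are $\Omega(q^{-2})$. The terms with $j>q$ sum to $O(\eta/q)$.
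\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tight}]
Let $\theta=(\eps^2t)^{1/3}$ and $r=\eps^{-2}$, so that $A=n/\theta$ and $C=(Ar)^{2/3}$. If $A\ge r^2$, then $C\le A$ and Lemma~\ref{lem:two} suffices. So assume $A<r^2$. The hypotheses give
\[
r^2\le n^{0.08},\qquad \theta\ge n^{0.92},\qquad m\ge r\theta^2,\qquad \min(m,B)\ge r^{3/2}.
\]
If $A\le r^{5/4}$, then $C\le r^{3/2}$, and Lemma~\ref{lem:two} again suffices. It remains to prove an $\Omega(C)$ bound for $r^{5/4}<A<r^2$. For a small constant $\gamma>0$, set
\[
k=\lceil(r^2/A)^{1/3}\rceil,\qquad q=\lfloor\gamma r/k\rfloor,\qquad q'=\lceil(1+\eps)q\rceil.
\]
Asymptotics below are as $\eps\to0$. Since $k=O(r^{1/4})$, we have $k^2=o(q)$ and $\eps q\to\infty$. Let $D=\lfloor q/30\rfloor$, and fix a deterministic algorithm making at most $Q=\lfloor D^2/2\rfloor=\Theta(C)$ queries, none repeated.

For $z\in\{q,q'\}$ we define a random $n$-vertex graph $G_z$. Say that two words in $[z]^k$ \emph{match} if they agree in exactly one coordinate. A uniform word matches a given word with probability $\rho_z=(k/z)(1-1/z)^{k-1}$. The graph has
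\[
N_z=\lceil k\theta/\rho_z\rceil=\theta(z+k+O(1))=o(n)
\]
\emph{core} vertices. They receive independent uniform words, and two are adjacent if their words match.

Call the assignment of words \emph{balanced} if all resulting degrees are within $n^{2/3}$ of $k\theta$. By Hoeffding's inequality this has probability $1-o(1)$, even given the words of any $3Q$ vertices. For a balanced assignment, we raise every core degree to exactly $d=\lceil k\theta+n^{2/3}\rceil$, by adding edges to a set of $\lceil3n^{2/3}\rceil$ \emph{spare} vertices. All other vertices are isolated. Finally, we permute the vertex IDs and each adjacency list uniformly at random.

\begin{claim}\label{clm:count}
With probability $1-o(1)$, the graph $G_z$ has $O(m)$ edges and
$\frac{k\theta^3}{6}\big(z+(k-1)(k-2)+O(1)\big)$ triangles.
\end{claim}

\begin{proof}
There are at most $N_zd=O(r\theta^2)=O(m)$ edges. Fix two matching words. A third word matches both either by sharing their common coordinate, or by agreeing with them in two other, distinct, coordinates. This has probability
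\[
\pi_z=z^{-k}\big((z-2)^{k-1}+(k-1)(k-2)(z-1)(z-2)^{k-3}\big).
\]
The expected number of core triangles is $\binom{N_z}3\rho_z\pi_z$. Up to an additive $O(k\theta^2)$, this equals
\[
\frac{k\theta^3}6\Big(1-\frac1{(z-1)^2}\Big)^{k-1}\Big(z+(k-1)(k-2)\frac{z(z-1)}{(z-2)^2}\Big),
\]
which has the claimed form because $k^2\le z$. Changing one word changes the count by at most $n^2$. By the bounded differences inequality, the count is within $n^{8/3}$ of its mean with probability $1-o(1)$. The spare vertices lie in $O(n^{8/3})$ triangles, and $n^{8/3}=o(\theta^3)$.
\end{proof}

Since $kq\theta^3=\Theta(t)$ and $\eps q\to\infty$, the two triangle counts are $\Theta(t)$ and differ by $\Omega(\eps t)$.

Because IDs are random, we may assume that the algorithm refers only to vertices it has met and to \emph{fresh} vertices, which are uniform among those it has not met. It meets at most $3Q$ vertices. We compare its interaction with $G_z$ to the following \emph{ideal game}. A fresh vertex is a core vertex with a uniform word with probability $N_z/n$, and is isolated otherwise. Core vertices have degree $d$. A neighbor query at $v$ returns a new core vertex, whose word is uniform among those matching the word of $v$. Edge queries are answered according to the words.

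\begin{claim}\label{clm:ideal}
The transcripts on $G_z$ and in the ideal game for $z$ are at total variation distance $o(1)$.
\end{claim}

\begin{proof}
A \emph{history} of the ideal game lists, for each vertex met, either its word or the fact that it is isolated. It determines the transcript. Fix a history with $s$ core vertices. We bound from below the probability that $G_z$ produces this history, using distinct vertices and no spare ones.

There are at least $(N_z-3Q)^s$ ways to choose the core vertices in order. For each choice, with probability $(1-o(1))z^{-ks}$ they have the required words and the assignment is balanced. Given this, a fresh vertex is the required core vertex with probability at least $1/n$, and a neighbor query returns the required vertex with probability at least $1/d$. So, apart from one factor $1-o(1)$, the steps contribute as follows.
\[
\begin{array}{l|c|c}
 & \text{on $G_z$, at least} & \text{in the ideal game}\\ \hline
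\text{fresh core vertex} & (N_z-3Q)z^{-k}/n & N_zz^{-k}/n\\
\text{neighbor query} & (N_z-3Q)z^{-k}/d & z^{-k}/\rho_z\\
\text{fresh isolated vertex} & 1-N_z/n-O(n^{-1/3}) & 1-N_z/n
\end{array}
\]
In each row, the ratio is at least $1-O(n^{2/3}/\theta)\ge1-O(n^{-1/4})$. There are at most $3Q\le3n^{0.08}$ steps. Thus every history occurs on $G_z$ with at least $1-o(1)$ times its ideal probability, which proves the claim.
\end{proof}

\begin{claim}\label{clm:kl}
The transcripts of the ideal games for $q$ and $q'$ have KL divergence $O(\gamma)$, with an absolute implied constant.
\end{claim}

\begin{proof}
We reveal extra information, which can only increase the divergence. First, we reveal whether each fresh vertex is in the core. The probabilities $N_q/n$ and $N_{q'}/n$ are $\Theta(q/A)=o(1)$, and their ratio is $1+O(\eps)$. So these answers contribute $O(Q\eps^2q/A)=O(\gamma^3r^2/(k^3A))=O(\gamma^3)$ in total.

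Next, for each coordinate we maintain a public description of the symbols of the vertices met. Each symbol is represented either by a variable or by a \emph{name} in $\{1,\ldots,\ell\}$, where distinct names stand for distinct symbols. Several vertices may share a variable or a name. The invariant is as follows. Given everything revealed, and after relabeling each alphabet so that name $j$ is symbol $j$, the variables are uniform over the solutions of the recorded inequalities, independently across coordinates. Each operation below preserves this invariant.

\medskip
\begin{asparaitem}
\item A fresh core vertex gets a new unconstrained variable in each coordinate.
\item For a neighbor query, we reveal the shared coordinate, which is uniform in $[k]$ in both games. There, the new vertex inherits the variable or name of its parent. In every other coordinate it gets a new variable, constrained to differ from the parent's symbol. Uniformity is preserved because each old solution has exactly $z-1$ extensions.
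\item For an edge query between core vertices, we \emph{test} equality in every coordinate and reveal the results. A negative result records an inequality. A positive result merges two variables, or replaces a variable by a name. Tests whose results are already recorded are skipped.
\item After each query, we eliminate every variable $x$ that is in at least $D$ constraints. We test $x$ against the names $1,\ldots,\ell$ in turn, until a test succeeds. If none does, $x$ is replaced by the new name $\ell+1$.
\end{asparaitem}
\medskip

Fix a coordinate, and consider the sum over variables of their numbers of constraints. A query raises this sum by at most $2$, and an elimination lowers it by at least $D$. So there are at most $2Q/D\le D$ eliminations, at most $D$ names, and at most $Q+D^2\le q^2$ tests. A variable is in fewer than $D$ constraints before a query, at most $2D$ after it, and at most $3D\le q/10$ during its elimination.

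Hence Lemma~\ref{lem:color} applies to every test, with $\eta=2\eps$, and each test contributes $O(\eps^2/q)$ to the divergence. Both games choose their tests by the same rule from earlier answers. By the chain rule, the tests in all $k$ coordinates contribute $O(k\cdot q^2\cdot\eps^2/q)=O(\gamma)$.
\end{proof}

Take $\gamma$ small, and then $\eps$ small. By Claims~\ref{clm:ideal} and~\ref{clm:kl} and Pinsker's inequality, the transcripts on $G_q$ and $G_{q'}$ are at distance at most $1/5$. Together with Claim~\ref{clm:count}, this gives the lower bound $\Omega(Q)=\Omega(C)$.
\end{proof}

\end{document}
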